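\documentclass[10pt]{amsart}
\usepackage[paper=a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\val}{\mathfrak{v}_T}
\newcommand{\bu}{\mathbf{u}}
\numberwithin{equation}{section}

\begin{document}

\title[Toeplitz determinants and Gelfand--Cetlin fibers]{Toeplitz determinants and non-displaceable fibers of Gelfand--Cetlin systems}
\author{Claude}
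\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Kim and Oh proved that a monotone complete flag manifold $\Fl(n)$, $n\geq 3$, contains segments of non-displaceable Gelfand--Cetlin tori ending at non-torus fibers. We give a short proof of their theorem. A critical point of the bulk-deformed potential function is written in closed form, as ratios of Toeplitz determinants, and is located in the polytope by finding one extremal monomial of each determinant. A single formula serves for all $n$ and all the segments, and it yields one more segment when $n\geq 5$ is odd.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the non-displaceable Gelfand--Cetlin (GC) fibers found by Cho, Kim and Oh \cite{CKO2}. Their starting point, and ours, is the work of Nishinou, Nohara and Ueda \cite{NNU}, who counted the holomorphic discs bounded by a GC torus and deduced that some torus fiber cannot be displaced by a Hamiltonian diffeomorphism.

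Let $\mathcal O_\lambda\cong\Fl(n)$ be the space of Hermitian matrices with eigenvalues
\[
\lambda_i=n-2i+1\qquad(1\leq i\leq n).
\]
Its Kirillov--Kostant--Souriau form $\omega_\lambda$ is monotone. Put
\[
\Gamma(n)=\{(i,j)\in\Z_{>0}^2\mid i+j\leq n\},
\]
and let $u_{i,j}$ be the $i$-th largest eigenvalue of the upper left submatrix of size $i+j-1$. The GC system \cite{GS} is the map $\Phi_\lambda=(u_{i,j})_{(i,j)\in\Gamma(n)}$. Its image is the polytope
\[
\Delta_\lambda=\{\bu\in\R^{\Gamma(n)}\mid u_{i,j+1}\geq u_{i,j}\geq u_{i+1,j}\text{ for all }(i,j)\in\Gamma(n)\},
\]
where a point $\bu$ is always extended to $\Gamma(n+1)$ by $u_{i,n+1-i}=\lambda_i$. The fibers over interior points are Lagrangian tori.

For $2\leq m\leq\lceil n/2\rceil$ and $0\leq t\leq 1$, define $I_m(t)\in\Delta_\lambda$ by
\begin{equation}\label{eq:segment}
u_{i,j}=\begin{cases}(1-t)(j-i)&\text{if }\max(i,j)\leq m,\\ j-i&\text{if }\max(i,j)>m,\end{cases}
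\end{equation}
and set $L_m(t)=\Phi_\lambda^{-1}(I_m(t))$. For $n=3$, Pabiniak \cite{Pa} displaced every fiber not lying over the segment $I_2$. The first theorem of Cho, Kim and Oh is the converse.

\begin{thmx}[\cite{CKO2}]\label{thm:A}
Let $n=3$. A GC fiber is non-displaceable if and only if it lies over a point $(u_{1,1},u_{1,2},u_{2,1})=(0,1-t,t-1)$ with $0\leq t\leq 1$. In particular, the Lagrangian three-sphere $L_2(1)$ is non-displaceable.
\end{thmx}

Their main theorem is the case $m\leq\lfloor n/2\rfloor$ of the following.

\begin{thmx}\label{thm:B}
Let $n\geq 4$ and $2\leq m\leq\lceil n/2\rceil$. Then $L_m(t)$ is non-displaceable for all $0\leq t\leq 1$. It is a Lagrangian torus if $t<1$. If $m\leq\lfloor n/2\rfloor$, then $L_m(1)$ is a Lagrangian submanifold diffeomorphic to $\mathrm U(m)\times T^{n(n-1)/2-m^2}$.
\end{thmx}

As in \cite{CKO2}, we find a critical point of the potential function deformed by a bulk parameter of degree two, and we reach $t=1$ by a limit. The idea of fixing the bulk parameter only after solving the equations also comes from there. The difference lies in how the equations are solved. In \cite{CKO2} they are split into leading term equations, which are solved by a recursion from carefully chosen generic seeds, in three cases depending on $n$ and $m$. The solution is then lifted to the Novikov ring by further inductions. Here we write down an exact solution:
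\[
Y_{i,j}=\frac{D_{i-1,j}}{D_{i,j-1}},\qquad
D_{i,j}=\det(c_{j+q-p})_{p,q=1}^{i},\qquad
c_k=\begin{cases}x_kT^{-(1-t)k}&\text{if }0\leq k<m,\\ x_kT^{-k}&\text{if }k\geq m,\end{cases}
\]
with generic complex numbers $x_k$, and $c_k=0$ for $k<0$. That it is a solution follows from the Desnanot--Jacobi identity (Lemma~\ref{lem:solution}). That its valuation is \eqref{eq:segment} follows from the Leibniz expansion of $D_{i,j}$ (Proposition~\ref{prop:valuation}). The analysis of Schubert cycles in \cite{CKO2} is replaced by the short Lemma~\ref{lem:bulk}.

No result of \cite{CKO2} is used. We rely on the same outside inputs as that paper: the general non-displaceability criterion of Fukaya, Oh, Ohta and Ono, the disc count of \cite{NNU}, Pabiniak's theorem for the ``only if'' part of Theorem~\ref{thm:A}, and the known topology of GC fibers \cite{CKO1,BMZ}.

\begin{remark}
The determinantal form of the solution is classical. The critical point equation is the rhombus rule of Rutishauser's quotient-difference algorithm \cite{Ru}, and our sequence $(c_k)$ is, after rescaling, a perturbation of one whose Pad\'e table has a square block; see \cite{Gr}. The potential is Givental's \cite{Gi}, and Rietsch \cite{Ri1} related its critical points to Toeplitz matrices. The valuation of the totally positive critical point, which singles out one point of the polytope, is studied in \cite{Ju,Lu,Ri2}. What we add is a choice of Toeplitz matrices whose valuations sweep out the segments $I_m$. For a counterpart of Theorem~\ref{thm:A} in two-step flag varieties, see Kim \cite{Ki}.
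\end{remark}

\section{Floer theory of Gelfand--Cetlin torus fibers}

In this section we state the two results we need from Floer theory, and use them to reduce non-displaceability to a system of equations in which no bulk parameter appears. Theorem~\ref{thm:A} then follows by inspection.

\subsection{Potential functions}

Let $\Lambda$ be the Novikov field of series $\sum_k a_kT^{r_k}$ with $a_k\in\mathbb C$ and real exponents $r_k\to\infty$. The valuation $\val$ of a non-zero series is its lowest exponent. Put $\Lambda_0=\{\val\geq0\}$ and $\Lambda_U=\{\val=0\}$. The exponential map $\Lambda_0\to\Lambda_U$ is a surjective homomorphism.

Let $L$ be a Lagrangian torus, with a spin structure, in a closed monotone symplectic manifold $(X,\omega)$. Suppose that a compatible almost complex structure $J$ satisfies the following condition.
\begin{itemize}
\item[$(*)$] All non-constant $J$-holomorphic discs with boundary on $L$ have Maslov index at least two, and those of index two are regular.
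\end{itemize}
For $\beta\in\pi_2(X,L)$ of Maslov index two, let $n_\beta$ be the signed number of discs in the class $\beta$ through a generic point of $L$. The potential function with bulk $\fb\in H^2(X,L;\Lambda_0)$ is
\[
W^{\fb}(b)=\sum_\beta n_\beta\exp(\fb\cap\beta)\exp(b\cap\partial\beta)\,T^{\omega(\beta)/2\pi},\qquad b\in H^1(L;\Lambda_0).
\]

\begin{theorem}[Fukaya--Oh--Ohta--Ono]\label{thm:FOOO}
Assume $(*)$. If $b=0$ is a critical point of $W^\fb$ for some $\fb\in H^2(X,L;\Lambda_0)$, that is, if
\begin{equation}\label{eq:crit}
\sum_\beta n_\beta\exp(\fb\cap\beta)\,T^{\omega(\beta)/2\pi}\,\partial\beta=0\quad\text{in }H_1(L;\Lambda),
\end{equation}
then $L$ is non-displaceable.
\end{theorem}

This is \cite[Theorem 2.3]{FOOO2} with a bulk parameter of degree two. An account under the hypothesis $(*)$, with bulk of positive valuation, is in \cite[Section 2]{Vi}. The constant term of $\fb$ acts as a $B$-field; see \cite{Cho} and \cite[Section 17]{FOOO3}.

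We recall why an arbitrary class $\fb$ is allowed. Represent it by a closed $\Lambda_0$-valued two-form vanishing on $L$, and weight each disc or Floer strip by the exponential of the integral of this form. The weights lie in $\Lambda_U$, are locally constant on moduli spaces, and multiply under gluing. They therefore preserve the $A_\infty$ relations, the energy filtration, and the Hamiltonian invariance of Floer cohomology \cite[Theorem G]{FOOO1}. In the weighted $A_\infty$ structure on $H^\bullet(L;\Lambda)$, condition $(*)$ forces $\fm_0$ to be a multiple of the unit, and $\fm_1$ is given on $H^1(L;\Lambda)$ by pairing with the sum in \eqref{eq:crit}. Since $\fm_2$ is the cup product up to sign and terms of lower degree, and $H^1$ generates the cohomology of a torus, \eqref{eq:crit} and the Leibniz rule give $\fm_1=0$. So the Floer cohomology is non-zero.

We now turn to $X=\mathcal O_\lambda$. An \emph{edge} is an ordered pair $e=(e^+,e^-)$ of one of the forms
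\[
\bigl((i,j+1),(i,j)\bigr),\qquad\bigl((i,j),(i+1,j)\bigr),\qquad\text{with }(i,j)\in\Gamma(n).
\]
For a function $w$ on $\Gamma(n+1)$, put $\ell_e(w)=w_{e^+}-w_{e^-}$. The facets of $\Delta_\lambda$ are given by $\ell_e(\bu)=0$, one for each edge. The primitive inward normal $v_e\in\Z^{\Gamma(n)}$ has entry $1$ at $e^+$, entry $-1$ at $e^-$, and zeros elsewhere; an entry outside $\Gamma(n)$ is dropped. Let $X_0$ be the toric variety of $\Delta_\lambda$, and let $\mathcal D_e\subset X_0$ be the toric divisor of the facet $e$.

\begin{theorem}[{\cite[Theorem 1.2, Section 9, Theorem 10.1]{NNU}}]\label{thm:NNU}
Let $\bu$ be an interior point of $\Delta_\lambda$, let $L=\Phi_\lambda^{-1}(\bu)$, and let $L_0\subset X_0$ be the moment fiber over $\bu$. There are a spin structure on $L$, a complex structure on $X$ satisfying $(*)$, and a continuous map $\phi\colon(X,L)\to(X_0,L_0)$ with the following properties.
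\begin{enumerate}
\item The classes with $n_\beta\neq0$ are indexed by the edges. The class $\beta_e$ satisfies $n_{\beta_e}=1$, $\omega_\lambda(\beta_e)=2\pi\ell_e(\bu)$ and $\partial\beta_e=v_e\in\Z^{\Gamma(n)}\cong H_1(L;\Z)$.
\item The class $\phi_*\beta_e$ is represented by a holomorphic disc in the smooth locus of $X_0$ that meets $\mathcal D_e$ once, transversally, and misses the other toric divisors.
\end{enumerate}
\end{theorem}

In \cite{NNU} the discs are counted in a smooth fiber of a toric degeneration, close to $X_0$. We have transported the result to $(X,L)$ by the symplectic identification of that fiber with $X$.

\subsection{Bulk-deformations by Cartier divisors}

We keep the notation of Theorem~\ref{thm:NNU}.

\begin{lemma}\label{lem:bulk}
For every $w\colon\Gamma(n+1)\to\Lambda_0$ there is a class $\fb\in H^2(X,L;\Lambda_0)$ such that $\fb\cap\beta_e=\ell_e(w)$ for all edges $e$.
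\end{lemma}

\begin{proof}
By linearity we may assume that $w$ takes integer values. We claim that the divisor $\mathcal D=\sum_e\ell_e(w)\,\mathcal D_e$ is Cartier. As the $\lambda_i$ are distinct, there is a function $f\colon\R\to\Z$ with $f(\lambda_i)=w_{i,n+1-i}$. For a vertex $\mathbf p$ of $\Delta_\lambda$, put $\chi_{i,j}=w_{i,j}-f(p_{i,j})$. Then $\chi$ vanishes outside $\Gamma(n)$, so it defines a character of the torus of $X_0$, whose order along $\mathcal D_e$ is $\langle\chi,v_e\rangle=\ell_e(\chi)$. If the facet $e$ contains $\mathbf p$, then $p_{e^+}=p_{e^-}$, and so $\ell_e(\chi)=\ell_e(w)$. Hence $\mathcal D$ is the divisor of this character on the affine chart of $\mathbf p$. These charts cover $X_0$, and the claim follows.

The canonical rational section of $\mathcal O(\mathcal D)$ has no zeros or poles on $L_0$. It therefore defines a relative Chern class in $H^2(X_0,L_0;\Z)$, whose value on $\phi_*\beta_e$ is $\ell_e(w)$ by Theorem~\ref{thm:NNU}(2). Take $\fb$ to be its pull-back by $\phi$.
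\end{proof}

\begin{corollary}\label{cor:criterion}
Let $\bu$ be an interior point of $\Delta_\lambda$. Suppose that non-zero elements $Y_{i,j}\in\Lambda$, $(i,j)\in\Gamma(n+1)$, satisfy $\val(Y_{i,j})=u_{i,j}$ and
\begin{equation}\label{eq:toda}
Y_{i,j+1}+Y_{i-1,j}=Y_{i,j}^2\left(\frac1{Y_{i+1,j}}+\frac1{Y_{i,j-1}}\right)\qquad\text{for all }(i,j)\in\Gamma(n),
\end{equation}
where $Y_{0,j}$ and $1/Y_{i,0}$ are read as $0$. Then $\Phi_\lambda^{-1}(\bu)$ is non-displaceable.
\end{corollary}

\begin{proof}
Write $Y_{i,j}=\exp(w_{i,j})\,T^{u_{i,j}}$ with $w_{i,j}\in\Lambda_0$, and take $\fb$ from Lemma~\ref{lem:bulk}. By Theorem~\ref{thm:NNU}(1), the sum in \eqref{eq:crit} equals $\sum_e(Y_{e^+}/Y_{e^-})\,v_e$. Its $(i,j)$-entry is
\[
\frac{Y_{i,j}}{Y_{i+1,j}}+\frac{Y_{i,j}}{Y_{i,j-1}}-\frac{Y_{i,j+1}}{Y_{i,j}}-\frac{Y_{i-1,j}}{Y_{i,j}},
\]
which vanishes by \eqref{eq:toda}. Now apply Theorem~\ref{thm:FOOO}.
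\end{proof}

The boundary fibers are reached by a standard compactness argument.

\begin{lemma}\label{lem:closed}
The set of $\bu\in\Delta_\lambda$ whose fiber is non-displaceable is closed.
\end{lemma}

\begin{proof}
A Hamiltonian diffeomorphism $\psi$ displaces the fiber over $\bu$ exactly when $(\bu,\bu)$ lies outside the compact set $\{(\Phi_\lambda(x),\Phi_\lambda(\psi(x)))\mid x\in X\}$. This is an open condition on $\bu$.
\end{proof}

\subsection{The case of $\Fl(3)$}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $0\leq t<1$, take
\[
Y_{1,1}=1,\quad Y_{1,2}=T^{1-t},\quad Y_{2,1}=T^{t-1},\quad
Y_{1,3}=-T^2,\quad Y_{2,2}=\frac{-1}{1+T^{2t}},\quad Y_{3,1}=\frac{1+T^{2t}}{T^2}.
\]
The valuations are $0,\,1-t,\,t-1,\,2,\,0,\,-2$. The three equations \eqref{eq:toda} are
\[
Y_{1,2}=\frac{Y_{1,1}^2}{Y_{2,1}},\qquad
Y_{1,3}=Y_{1,2}^2\left(\frac1{Y_{2,2}}+\frac1{Y_{1,1}}\right),\qquad
Y_{2,2}+Y_{1,1}=\frac{Y_{2,1}^2}{Y_{3,1}},
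\]
and they hold. So $L_2(t)$ is non-displaceable by Corollary~\ref{cor:criterion}, and $L_2(1)$ is non-displaceable by Lemma~\ref{lem:closed}. The latter fiber is a Lagrangian three-sphere \cite{NNU,CKO1}. All remaining fibers are displaceable by \cite{Pa}.
\end{proof}

\section{Solving the critical point equation by Toeplitz determinants}

We now solve \eqref{eq:toda} for all $i,j\geq1$ at once, with the valuations \eqref{eq:segment}. The integer $n$ plays no role until the last subsection.

\subsection{Toeplitz solutions}

Let $c_0,c_1,\dots\in\Lambda$, and put $c_k=0$ for $k<0$. For $j\in\Z$ define
\[
D_{i,j}=\det(c_{j+q-p})_{p,q=1}^{i}\quad(i\geq1),\qquad D_{0,j}=1,\qquad D_{-1,j}=0.
\]
Note that $D_{i,-1}=0$ for $i\geq1$, the matrix being strictly upper triangular. We have
\begin{equation}\label{eq:DJ}
D_{i,j}^2=D_{i,j+1}D_{i,j-1}+D_{i+1,j}D_{i-1,j}\qquad(i\geq0).
\end{equation}
This is trivial for $i=0$. For $i\geq1$ it is the Desnanot--Jacobi identity for the matrix defining $D_{i+1,j}$.

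\begin{lemma}\label{lem:solution}
If $D_{i,j}\neq0$ for all $i,j\geq0$, then $Y_{i,j}=D_{i-1,j}/D_{i,j-1}$ satisfies \eqref{eq:toda} for all $i,j\geq1$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:DJ} at $(i-1,j)$ and at $(i,j-1)$, we get
\begin{align*}
Y_{i,j+1}+Y_{i-1,j}&=\frac{D_{i-1,j+1}}{D_{i,j}}+\frac{D_{i-2,j}}{D_{i-1,j-1}}=\frac{D_{i-1,j}^2}{D_{i,j}D_{i-1,j-1}},\\
\frac1{Y_{i+1,j}}+\frac1{Y_{i,j-1}}&=\frac{D_{i+1,j-1}}{D_{i,j}}+\frac{D_{i,j-2}}{D_{i-1,j-1}}=\frac{D_{i,j-1}^2}{D_{i,j}D_{i-1,j-1}}.
\end{align*}
These formulas remain valid when $i=1$ or $j=1$, because $D_{-1,j}=D_{i,-1}=0$. The quotient of the two lines is $Y_{i,j}^2$.
\end{proof}

\subsection{Valuations}

Fix $m\geq2$ and $0\leq t<1$. Choose complex numbers $x_0,x_1,\dots$ that are algebraically independent over $\Q$, and set
\begin{equation}\label{eq:c}
c_k=\begin{cases}x_kT^{-(1-t)k}&\text{if }0\leq k<m,\\ x_kT^{-k}&\text{if }k\geq m.\end{cases}
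\end{equation}
For $i,j\geq0$ put
\[
h(i,j)=\begin{cases}m\cdot\max(0,\,i+j-m)&\text{if }\max(i,j)\leq m,\\ ij&\text{if }\max(i,j)\geq m.\end{cases}
\]
The two expressions agree when $\max(i,j)=m$.

\begin{proposition}\label{prop:valuation}
For all $i,j\geq0$, we have $D_{i,j}\neq0$ and $\val(D_{i,j})=-(1-t)\,ij-t\,h(i,j)$.
\end{proposition}

\begin{proof}
The case $i=0$ is clear, so let $i\geq1$. A permutation $\sigma$ of $\{1,\dots,i\}$ contributes to $D_{i,j}$ only if all the numbers $k_p=j+\sigma(p)-p$ are non-negative. They add up to $ij$, so the contribution is
\[
\pm\,x_{k_1}\cdots x_{k_i}\,T^{-(1-t)ij-t\,\mathrm{wt}(\sigma)},\qquad\text{where}\quad\mathrm{wt}(\sigma)=\sum_{p\,:\,k_p\geq m}k_p.
\]
By algebraic independence, distinct monomials in the $x_k$ cannot cancel. It therefore suffices to show that $\mathrm{wt}(\sigma)\leq h(i,j)$ always, and that equality holds for some $\sigma$ whose monomial arises from no other permutation.

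\smallskip
\noindent\textbf{Step 1. The upper bound.}
Clearly $\mathrm{wt}(\sigma)\leq ij$, which settles the case $\max(i,j)\geq m$. Let $\max(i,j)<m$, and suppose that exactly $r$ of the $k_p$ are at least $m$. We may assume $r\geq1$. Two $r$-element subsets of $\{1,\dots,i\}$ have sums differing by at most $r(i-r)$. Hence
\[
rm\leq\mathrm{wt}(\sigma)\leq r(i+j-r).
\]
In particular $r\leq i+j-m$. Since also $r\leq i<m$, we obtain
\[
h(i,j)-\mathrm{wt}(\sigma)\geq m(i+j-m)-r(i+j-r)=(m-r)(i+j-m-r)\geq0.
\]

\smallskip
\noindent\textbf{Step 2. An extremal monomial.}
Let $k$ be the integer in the interval $[\max(i,j),\,i+j]$ closest to $m$, and let $\sigma$ be the cyclic shift $\sigma(p)\equiv p+k-j\pmod i$. Its monomial is
\[
x_k^{\,i+j-k}\,x_{k-i}^{\,k-j}.
\]
Any permutation with this monomial has $k_p\equiv k\pmod i$ for all $p$, and so coincides with $\sigma$. It remains to compute the weight.
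\begin{itemize}
\item If $\max(i,j)\geq m$, then $k=\max(i,j)$. The monomial is $x_j^i$ when $k=j$, and $x_i^jx_0^{i-j}$ when $k=i$. So $\mathrm{wt}(\sigma)=ij$.
\item If $\max(i,j)<m\leq i+j$, then $k=m$ and $\mathrm{wt}(\sigma)=m(i+j-m)$.
\item If $i+j<m$, then $k<m$ and $\mathrm{wt}(\sigma)=0$.
\end{itemize}
In each case $\mathrm{wt}(\sigma)=h(i,j)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

\begin{proof}
Let $B(m)=\{(i,j)\mid 1\leq i,j\leq m\}$. Since $2m\leq n+1$, the only index with $i+j=n+1$ that can lie in $B(m)$ is $(m,m)$. Thus \eqref{eq:segment} gives $u_{i,j}=j-i=\lambda_i$ whenever $i+j=n+1$, and so it describes $I_m(t)$ on all of $\Gamma(n+1)$. Moreover, $\ell_e(I_m(t))=1-t$ if both ends of $e$ lie in $B(m)$, and $\ell_e(I_m(t))\geq1$ otherwise.

Let $0\leq t<1$. Then $I_m(t)$ is an interior point of $\Delta_\lambda$, and $L_m(t)$ is a Lagrangian torus. Take $c_k$ as in \eqref{eq:c}. By Proposition~\ref{prop:valuation} and Lemma~\ref{lem:solution}, the elements $Y_{i,j}=D_{i-1,j}/D_{i,j-1}$ are non-zero, solve \eqref{eq:toda}, and satisfy
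\[
\val(Y_{i,j})=(1-t)(j-i)+t\,\bigl(h(i,j-1)-h(i-1,j)\bigr).
\]
If $\max(i,j)\leq m$, both values of $h$ are given by the first expression in its definition. That expression depends only on the sum of the two arguments, so the difference is $0$. If $\max(i,j)>m$, both values are given by the second expression, and the difference is $i(j-1)-(i-1)j=j-i$. Hence the valuations of the $Y_{i,j}$ are exactly \eqref{eq:segment}. Corollary~\ref{cor:criterion} shows that $L_m(t)$ is non-displaceable, and Lemma~\ref{lem:closed} extends this to $t=1$.

Finally, let $m\leq\lfloor n/2\rfloor$, so that $B(m)\subset\Gamma(n)$. At $I_m(1)$ the equalities among the defining inequalities of $\Delta_\lambda$ are exactly those inside the block $B(m)$. The fiber over such a point, a diamond singularity in the terminology of \cite{BMZ}, is a Lagrangian submanifold diffeomorphic to $\mathrm U(m)\times T^{n(n-1)/2-m^2}$; see \cite{BMZ,CKO1}.
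\end{proof}

\end{document}
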